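# Jordan domains for which every boundary parametrization has a homeomorphic $W^{1,p}$ extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $1<p<2$ we characterize the Jordan domains for which every boundary parametrization extends to a $W^{1,p}$ homeomorphism, and we compute the worst-case energy up to constants. We also characterize the domains for which the derivative can always be taken in weak $L^p$, $1<p\le2$. As an application, Zhou's integrability condition on the hyperbolic metric yields extensions with derivative in weak $L^2$. No smaller rearrangement-invariant space works for any Jordan domain.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded Jordan domain and fix $z_0\in\Omega$. A *parametrization* is a homeomorphism $\varphi:\partial\mathbb D\to\partial\Omega$. An *extension* of $\varphi$ always means a homeomorphism $H:\overline{\mathbb D}\to\overline\Omega$ equal to $\varphi$ on $\partial\mathbb D$. We study the property

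$$(E_p)\qquad\text{every parametrization of }\partial\Omega\text{ has an extension in }W^{1,p}(\mathbb D,\mathbb C).$$

Write $\delta(z)=\operatorname{dist}(z,\partial\Omega)$ and $p'=p/(p-1)$. Let $h$ be the hyperbolic distance of $\Omega$, with curvature $-1$. For $a\ne b$ in $\overline\Omega$, the inner distance $d_\Omega(a,b)\in(0,\infty]$ is the infimum of the lengths of curves joining $a$ to $b$ and lying in $\Omega$ apart from their endpoints. Put $d_\Omega(a,a)=0$.

### Previous results

Property $(E_p)$ holds for all $p<2$ in each of the following cases.

- $\Omega$ is a disc (Verchota [14]). Here the derivative even lies in weak $L^2$ (Iwaniec, Martin and Sbordone [5]).
- $\partial\Omega$ is rectifiable (Koski and Onninen [8]).
- $\Omega$ is a John domain (Koskela, Koski and Onninen [6]).
- $h(z_0,\cdot)\in L^q(\Omega)$ for some $q>1$ (Bouchala, Jääskeläinen, Koskela, Xu and Zhou [2]).

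Zhou [15, Theorem 1.4] weakened the last hypothesis to

$$\int_\Omega\Phi(h(z_0,z))\,dA(z)<\infty,\qquad\int_1^\infty\frac{dt}{\Phi(t)}<\infty,\tag{1.1}$$

where $\Phi$ is continuous, strictly increasing and doubling.

For a *single* parametrization and $p>1$, Koski, Onninen and Xu [9] proved that a $W^{1,p}$ extension exists if and only if
$$\iint d_\Omega(\varphi(x),\varphi(y))^p\,|x-y|^{-p}\,dx\,dy<\infty.$$

In November 2026, Koskela, Li, Zhou and Zhu [7] noted that no characterization of the *domains* was known, and settled the case $p=1$: property $(E_1)$ holds if and only if the inner diameter is finite. They also gave a domain with $(E_1)$ for which $(E_p)$ fails for every $p>1$. They attribute a corresponding example for larger exponents to a 2026 paper of Koskela and Xu, which I have not seen.

### New results

We settle the range $1<p<2$. No domain has $(E_p)$ for $p\ge2$ (see Theorem D(b)), so together with [7] this covers all exponents.

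A *ray* is a hyperbolic geodesic from $z_0$ to a point of $\partial\Omega$. Each $z\ne z_0$ lies on exactly one ray. Let $\lambda(z)$ be the Euclidean length of the part of that ray beyond $z$. A *weight* is a function $w:\Omega\to(0,\infty)$ such that
$$w(z)\le e^{6h(z,z')}w(z')\qquad\text{for all }z,z'\in\Omega.$$
Any fixed number larger than $6$ would serve equally well.

**Theorem A.** *Let $1<p<2$ and $\alpha=\frac{p-1}{2-p}$. The following are equivalent.*

1. *$\Omega$ has $(E_p)$.*
2. *$\mathcal E_p:=\sup_\varphi\inf_H\int_{\mathbb D}|DH|^p\,dA<\infty$, the infimum being over $W^{1,p}$ extensions of $\varphi$.*
3. *There is a weight $w\in L^1(\Omega)$ such that*
$$S(w):=\sup_{\text{rays }\gamma}\int_\gamma\Big(\frac{\lambda}{\delta\,w}\Big)^{\alpha}ds<\infty.$$

*Moreover, with constants depending only on $p$,*
$$\mathcal E_p\asymp\inf_w\ \Big(\int_\Omega w\,dA\Big)^{p-1}S(w)^{2-p}.\tag{1.2}$$

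If $\lambda/\delta$ is bounded, which is the John condition along rays, one can take $w=1$. Putting $p=1$ in condition 3 gives the criterion of [7].

In the weak-type scale the answer needs no weight. A *system* is a finite family of closed subarcs of $\partial\Omega$ with disjoint interiors. Denote their endpoints by $a_j,b_j$, and define the inner $q$-variation
$$V_q(\Omega)=\sup_{\text{systems}}\sum_jd_\Omega(a_j,b_j)^q.$$
Let $N_\Omega(\varepsilon)$ be the supremum of the number of arcs in a system with $d_\Omega(a_j,b_j)>\varepsilon$ for all $j$.

Say that $\Omega$ has $(E_{p,\infty})$ if every parametrization has an extension $H\in W^{1,1}$ with $|DH|\in L^{p,\infty}$, that is, with $\sup_{t>0}t^p\operatorname{area}\{|DH|>t\}<\infty$.

**Theorem B.**

(a) *$\Omega$ has $(E_{2,\infty})$ if and only if $V_2(\Omega)<\infty$. In that case each parametrization has an extension with $\operatorname{area}\{|DH|>t\}\le CV_2(\Omega)t^{-2}$ for all $t>0$, where $C$ is absolute.*

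(b) *For $1<p<2$, $\Omega$ has $(E_{p,\infty})$ if and only if $\sup_{\varepsilon>0}\varepsilon^{p'}N_\Omega(\varepsilon)<\infty$.*

**Corollary C.** *Let $v=\inf\{q\ge1:V_q(\Omega)<\infty\}$ and $1<p<2$. Then $(E_p)$ holds if $v<p'$ and fails if $v>p'$. In particular, $(E_p)$ holds for all $p<2$ if and only if $v\le2$.*

Section 8 shows that in the borderline case $v=p'$, which Theorem A decides, no upper bound on the growth of $N_\Omega$ characterizes $(E_p)$.

The last theorem gives the optimal conclusion under Zhou's hypothesis and removes his doubling assumption.

**Theorem D.**

(a) *If (1.1) holds for some nondecreasing $\Phi:[0,\infty)\to[0,\infty)$, then $V_2(\Omega)<\infty$. Hence every parametrization has an extension with $|DH|\in L^{2,\infty}$. This one extension lies in $W^{1,p}$ for all $p<2$.*

(b) *Let $\Omega$ be any Jordan domain and $X$ a rearrangement-invariant Banach function space on $\mathbb D$, in the sense of [1]. If every parametrization has an extension $H\in W^{1,1}$ with $|DH|\in X$, then $L^{2,\infty}\subset X$.*

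The main step is Section 4. There a parametrization is encoded by a probability measure on the boundary, and the extension energy is compared with an explicit *concave* functional of that measure.

Three ideas are borrowed. Extending cell by cell with Kovalev's theorem follows [9]. The level-set argument in Proposition 4.3 adapts Savin and Valdinoci's proof of the fractional Sobolev inequality (see [3, §6]). The construction of the weight is a case of Maurey's factorization argument [11], which we prove directly.

## 2. Preliminaries

Implied constants depend at most on $p$ unless stated otherwise.

Let $\mathbb T=\partial\mathbb D$, with length normalized so that $|\mathbb T|=1$. Let $\sigma(x,y)\in[0,\frac12]$ be the corresponding arc distance, and put $x_\tau=e^{2\pi i\tau}x$. Let $f:\overline{\mathbb D}\to\overline\Omega$ be a Riemann map with $f(0)=z_0$, extended by Carathéodory's theorem.

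We use three published results.

**Koebe distortion** [12, Ch. 1]. We have $(1-|z|^2)|f'(z)|\asymp\delta(f(z))$, and this quantity varies by a bounded factor on sets of bounded hyperbolic diameter. For conformal $F:\mathbb D\to\Omega$,
$$|F'(z)|\le e^{3h(F(0),F(z))}|F'(0)|.$$

**Gehring–Hayman** ([4]; [12, Theorem 4.20]). There is an absolute $K\ge1$ such that the hyperbolic geodesic joining $a,b\in\overline\Omega$ has Euclidean length at most $Kd_\Omega(a,b)$. The case of boundary endpoints follows from the interior case by Fatou's lemma.

**Kovalev** [10]. Every $L$-Lipschitz embedding $\mathbb T\to\mathbb C$ extends to a $CL$-Lipschitz homeomorphism of $\mathbb C$, where $C$ is absolute.

The distance $d_\Omega$ satisfies the triangle inequality on all of $\overline\Omega$. Indeed, by Wolff's lemma [12, Proposition 2.2], two curves ending at the same boundary point can be joined near it by an arbitrarily short arc in $\Omega$.

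For $\xi\ne\eta$ in $\mathbb T$, let $\rho(\xi,\eta)$ be the Euclidean length of the hyperbolic geodesic from $f(\xi)$ to $f(\eta)$. Put $\rho(\xi,\xi)=0$ and $\Delta=\sup\rho$. By Fatou's lemma $\rho$ is lower semicontinuous. By Gehring–Hayman,

$$d_\Omega(f(\xi),f(\eta))\le\rho(\xi,\eta)\le Kd_\Omega(f(\xi),f(\eta)),\qquad\rho(\xi,\zeta)\le K\big(\rho(\xi,\eta)+\rho(\eta,\zeta)\big).\tag{2.1}$$

The letter $I$ denotes half-open dyadic arcs of $\mathbb T$, including $\mathbb T$ itself. With $\xi_I$ the midpoint of $I$, put
$$z_I=(1-|I|)\xi_I,\qquad\ell_I=|I|\,|f'(z_I)|,\qquad Q_I=\{r\xi:\xi\in I,\ 1-|I|\le r<1-|I|/2\},$$
$$L_I(\xi)=\sum_{I':\ \xi\in I'\subset I}\ell_{I'}.$$
Thus $L_I=0$ off $I$. By Koebe distortion,

$$\ell_I\asymp\ell_{I'}\quad\text{if }|I|\asymp|I'|\text{ and }\sigma(I,I')\lesssim|I|.\tag{2.2}$$

**Lemma 2.1.**

(a) *We have $\operatorname{area}f(Q_I)\asymp\ell_I^2$. For $\xi\in I$, the part in $f(Q_I)$ of the ray to $f(\xi)$ has length $\asymp\ell_I$. On that part, $\delta\asymp\ell_I$ and $\lambda\asymp L_I(\xi)$.*

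(b) *For $\xi\ne\eta$,*
$$\rho(\xi,\eta)\asymp\sum_{|I|\le\sigma(\xi,\eta)}\ell_I\big(\mathbf 1_I(\xi)+\mathbf 1_I(\eta)\big)\le\sum_I\ell_I\,|\mathbf 1_I(\xi)-\mathbf 1_I(\eta)|.$$

*Proof.* (a) The sets $Q_I$ have bounded hyperbolic diameter, so Koebe distortion gives the first three assertions. Summing along the ray gives $L_I(\xi)-\ell_I\lesssim\lambda\lesssim L_I(\xi)$, and also $\lambda\ge\delta\gtrsim\ell_I$.

(b) Write $\sigma=\sigma(\xi,\eta)$. The point nearest to $0$ on the geodesic from $\xi$ to $\eta$ is within bounded hyperbolic distance of $(1-\sigma)\xi$ and of $(1-\sigma)\eta$. The distance between two unit-speed geodesic rays with a common endpoint is nonincreasing. So by Koebe distortion, $\rho(\xi,\eta)$ is comparable to the total length of $f([(1-\sigma)\xi,\xi))$ and $f([(1-\sigma)\eta,\eta))$. Now use (a) and (2.2). The last inequality holds because a half-open arc of length at most $\sigma$ cannot contain both points. ∎

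After a reflection of the disc if necessary, a parametrization has the form $\varphi=f\circ\psi$, where $\psi$ belongs to the group $\mathcal H$ of orientation-preserving homeomorphisms of $\mathbb T$. Associate with $\psi$ the measure $\mu(A)=|\psi^{-1}(A)|$. The measures so obtained form the set $\mathcal M$ of all nonatomic Borel probability measures with full support. Put

$$\omega(\tau)=\Big(\int_{\mathbb T}\rho(\psi(x),\psi(x_\tau))^p\,dx\Big)^{1/p},$$
$$E(\psi)=\iint_{\mathbb T\times\mathbb T}\frac{\rho(\psi(x),\psi(y))^p}{\sigma(x,y)^p}\,dx\,dy=2\int_0^{1/2}\frac{\omega(\tau)^p}{\tau^p}\,d\tau.$$

## 3. Traces and extensions

We need quantitative forms of the two implications in [9], including a pointwise bound for the extension.

**Lemma 3.1.** *If $p>1$ and $H\in W^{1,p}$ extends $f\circ\psi$, then $E(\psi)\lesssim\int_{\mathbb D}|DH|^p$.*

*Proof.* Put $G(s)=(\int_{\mathbb T}|DH((1-s)x)|^pdx)^{1/p}$. Join $x$ to $x_\tau$ by going radially to $(1-\tau)x$, along the circle to $(1-\tau)x_\tau$, and radially out. The map $H$ is absolutely continuous on almost all such radial segments and circles. By (2.1) and Minkowski's inequality,
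$$\omega(\tau)\lesssim\int_0^\tau G(s)\,ds+\tau G(\tau)\qquad\text{for a.e. }\tau\in(0,\tfrac12).$$
Hardy's inequality gives $E(\psi)\lesssim\int_0^{1/2}G^p\lesssim\int_{\mathbb D}|DH|^p$. ∎

Let $\mathcal J$ consist of the arcs of length at most $\frac14$ in a rotated copy of the dyadic grid. For $J\in\mathcal J$ with endpoints $a,b$, put $\rho_J=\rho(\psi(a),\psi(b))$.

The disc is tiled by *cells*: the sets $\overline{Q_J}$ for $J\in\mathcal J$, and the central disc $\{|z|\le\frac34\}$. Attach to $\overline{Q_J}$ the arc $J$ and its two halves. Attach to the central disc the four arcs of length $\frac14$.

**Lemma 3.2.** *Suppose that all $\rho_J$ are finite, and let $\varepsilon>0$. Then $f\circ\psi$ has an extension $H$, locally Lipschitz in $\mathbb D$, such that on each cell*
$$|DH|\le C\big(\varepsilon+\max\rho_J/|J|\big)\quad\text{a.e.},$$
*where the maximum is over the attached arcs and $C$ is absolute. Consequently,*

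$$\int_{\mathbb D}|DH|^p\lesssim\varepsilon^p+\sum_{J\in\mathcal J}|J|^{2-p}\rho_J^p,\tag{3.1}$$

$$\operatorname{area}\{|DH|>C(\varepsilon+t)\}\lesssim\sum_{J:\ \rho_J>t|J|}|J|^2\qquad(t>0).\tag{3.2}$$

*Proof.* Let $Z_n$ be the set of endpoints of the arcs of length $2^{-n}$, $n\ge2$. The numbers $\rho_J$ depend only on $\varphi$, and not on the choice of Riemann map. For this proof, choose $f$ so that $0$ is interior to the ideal quadrilateral with vertex set $\psi(Z_2)$.

By Lemma 2.1, each curve $f([0,\psi(a)))$ with $a\in Z_n$ has finite length. Choose $0<s_2<s_3<\dots\to1$ so that $f([s_n\psi(a),\psi(a)))$ has length at most $\varepsilon2^{-n}$ for all $a\in Z_n$.

Let $P_n$ be the convex hyperbolic polygon with vertex set $s_n\psi(Z_n)$. In the Klein model, $P_n$ is the Euclidean convex hull of $\psi(Z_n)$ scaled about $0$ by a factor that increases strictly to $1$. Hence $P_n\subset\operatorname{int}P_{n+1}$ and $\bigcup P_n=\mathbb D$.

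The radial segments $[s_n\psi(a),s_{n+1}\psi(a)]$, $a\in Z_n$, cut the ring between $\partial P_n$ and $\partial P_{n+1}$ into pentagons $R_J$, $|J|=2^{-n}$. If $J$ has endpoints $a,b$ and midpoint $m$, the vertices of $R_J$ are
$$s_n\psi(a),\quad s_{n+1}\psi(a),\quad s_{n+1}\psi(m),\quad s_{n+1}\psi(b),\quad s_n\psi(b).$$
Thus $P_2$ and the $R_J$ tile $\mathbb D$ in the same combinatorial pattern as the cells.

The image under $f$ of a radial edge of $R_J$ has length at most $\varepsilon|J|$. By Gehring–Hayman and the triangle inequality, the image of the edge from $s_n\psi(a)$ to $s_n\psi(b)$ has length at most $K(\rho_J+2\varepsilon|J|)$.

Let $H$ map each edge of each cell at constant speed onto the $f$-image of the corresponding edge. After rescaling, the cells are uniformly bi-Lipschitz equivalent to $\overline{\mathbb D}$, and their edges have length comparable to their diameter. Kovalev's theorem therefore extends $H$ to a homeomorphism of each cell onto $f(R_J)$ or $f(P_2)$, with the stated Lipschitz bound.

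The resulting map is a locally Lipschitz bijection $\mathbb D\to\Omega$. The diameter of $R_J\cup\psi(J)$ tends to $0$ uniformly as $|J|\to0$, so $H$ extends continuously by $\varphi$. A continuous bijection between compact sets is a homeomorphism.

Finally, each $J$ is attached to two cells, both of area $\asymp|J|^2$. This gives (3.1) and (3.2). ∎

The average of $\sum_{|J|=2^{-k}}\rho_J^p$ over all rotations of the grid is $2^k\omega(2^{-k})^p$. Choose a rotation for which the full sum in (3.1) does not exceed its average, and let $\varepsilon\to0$. This gives

$$\inf_H\int_{\mathbb D}|DH|^p\lesssim\sum_{k\ge2}2^{k(p-1)}\omega(2^{-k})^p.\tag{3.3}$$

## 4. The energy as a concave functional

In Sections 4 and 5, $1<p<2$ and $\theta=2-p$. Thus $\theta+(p-1)=1$ and $\alpha\theta=p-1$. For $\mu\in\mathcal M$ define

$$W(\mu)=\sum_I\ell_I\Big(\int L_I^\alpha\,d\mu\Big)^\theta.$$

**Proposition 4.1.** *If $\mu$ is associated with $\psi$, then $\inf_H\int_{\mathbb D}|DH|^p\lesssim W(\mu)$, the infimum being over extensions of $f\circ\psi$.*

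*Proof.* For $n\ge0$ let $\mathcal G_n=\{I:2^{-n-1}<\mu(I)\le2^{-n}\}$. No member of $\mathcal G_n$ contains two disjoint members. Hence the members lying in a given maximal member form a chain $c$ under inclusion. Each chain is finite because $\mu$ has no atoms. Put
$$\Lambda_c=\sum_{I\in c}\ell_I,\qquad b_n^p=2^{-n\theta}\sum_{c\subset\mathcal G_n}\Lambda_c^p.$$

For $I\in c$ let $t_I=\sum_{I'\in c,\ I'\subset I}\ell_{I'}$. Then $L_I\ge t_I$ on the smallest arc of $c$, which has measure greater than $2^{-n-1}$. Also $\Lambda_c^p\le p\sum_{I\in c}\ell_It_I^{p-1}$, by telescoping. Therefore

$$\sum_nb_n^p\lesssim W(\mu).\tag{4.1}$$

Fix $\tau\in(0,\frac12]$ and set
$$D_c(x)=\sum_{I\in c}\ell_I\,|\mathbf 1_I(\psi(x))-\mathbf 1_I(\psi(x_\tau))|.$$
If $c\subset\mathcal G_n$, then each $\psi^{-1}(I)$ with $I\in c$ is an arc of length at most $2^{-n}$. Thus
$$D_c\le\Lambda_c,\qquad\int_{\mathbb T}D_c\le2\Lambda_c\min(\tau,2^{-n}).$$
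For given $x$ and $n$, at most two chains of $\mathcal G_n$ have $D_c(x)\ne0$. Hence
$$\Big\|\sum_{c\subset\mathcal G_n}D_c\Big\|_{L^p}\le2\min(\tau,2^{-n})^{1/p}\,2^{n\theta/p}\,b_n.$$

Take $\tau=2^{-k}$ and sum over $n$. By Lemma 2.1(b),
$$2^{k(p-1)/p}\omega(2^{-k})\lesssim\sum_{n\le k}2^{-(k-n)\theta/p}b_n+\sum_{n>k}2^{-(n-k)(p-1)/p}b_n.$$
The right side is the convolution of $(b_n)$ with a summable sequence. Young's inequality, (4.1) and (3.3) finish the proof. ∎

For the converse we use cut-off functions adapted to $\rho$. For $|I|\le\frac14$, let $2I$ be the open concentric arc of twice the length, and put
$$g_I(\xi)=\min\{\rho(\xi,\eta):\eta\in\mathbb T\setminus2I\}.$$
This function is lower semicontinuous and vanishes off $2I$. The choice of the factor $2$ matters in part (c) below.

**Lemma 4.2.**

(a) *$L_I\le C_0g_I$, where $C_0$ is absolute.*

(b) *$g_I(\xi)\le K(\rho(\xi,\eta)+g_I(\eta))$.*

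(c) *For $\xi\in\mathbb T$, $R>0$ and $0<\varepsilon\le1$,*
$$\sum_{I:\ \varepsilon\ell_I\le g_I(\xi)\le R}\ell_I\lesssim R/\varepsilon.$$

*Proof.* If $\xi\in I$ and $\eta\notin2I$, then $\sigma(\xi,\eta)\ge|I|/2$. So (a) follows from Lemma 2.1(b) and (2.2). Part (b) follows from (2.1).

In (c), every arc in the sum satisfies $\xi\in2I$, so there are at most two of each length. Those of the largest length contribute at most $2R/\varepsilon$.

If other lengths occur, take arcs $I^0$ and $I^1$ in the sum, of the largest and second largest lengths respectively. In normalized angle, the endpoints of $2I^1$ are odd multiples of $|I^1|/2$, while those of $2I^0$ are even multiples. Hence $\sigma(\xi,\mathbb T\setminus2I^j)\ge|I^1|/4$ for at least one $j\in\{0,1\}$. For this $j$, Lemma 2.1(b) and (2.2) give
$$R\ge g_{I^j}(\xi)\gtrsim\sum_{\xi\in I,\ |I|\le|I^1|/4}\ell_I\gtrsim\sum_{\xi\in2I,\ |I|\le|I^1|}\ell_I.$$
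The last sum includes all the remaining terms. ∎

**Proposition 4.3.** *If $\mu$ is associated with $\psi$, then $W(\mu)\lesssim E(\psi)+\Delta^p$.*

*Proof.* We may assume $\Delta<\infty$. Put $m_I(t)=\mu\{g_I>t\}$. Fix $n\ge2$, let $\sum'$ denote summation over $2^{-n}\le|I|\le\frac14$, and set
$$A=\sum\nolimits'\ell_I\int_0^\infty t^{p-2}m_I(t)^\theta\,dt.$$
This is finite because $g_I\le\Delta$.

*Step 1: it suffices to bound $A$ uniformly in $n$.* By Lemma 4.2(a) and $\theta<1$,
$$\Big(\int L_I^\alpha d\mu\Big)^\theta\lesssim\Big(\sum_{j\in\mathbb Z}2^{j\alpha}m_I(2^j)\Big)^\theta\le\sum_{j\in\mathbb Z}2^{j(p-1)}m_I(2^j)^\theta\lesssim\int_0^\infty t^{p-2}m_I(t)^\theta dt.$$
By (2.2), the three terms of $W(\mu)$ with $|I|\ge\frac12$ are bounded by a constant times the sum of the terms with $|I|=\frac14$. Hence $W(\mu)\lesssim\sup_nA$.

*Step 2: absorption.* Put $\kappa=2K$. A change of variable gives
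$$A=\kappa^{p-1}\sum\nolimits'\ell_I\int_0^\infty t^{p-2}m_I(\kappa t)^\theta\,dt.$$
The part with $t<\varepsilon\ell_I$ is at most a constant times
$$\varepsilon^{p-1}\sum\nolimits'\ell_I^p\mu(2I)^\theta\lesssim\varepsilon^{p-1}\sum\nolimits'\ell_I^p\mu(I)^\theta\lesssim\varepsilon^{p-1}A.$$
The first inequality covers $2I$ by $I$ and its two neighbours and uses (2.2). The second uses $m_I(t)\ge\mu(I)$ for $t<\ell_I/C_0$. Fix $\varepsilon=\varepsilon(p)\le1$ so that this part is at most $A/2$.

In the remaining part we discard the $t$ with $m_I(t)=0$ and write
$$m_I(\kappa t)^\theta=\big[m_I(\kappa t)\,m_I(t)^{1-p}\big]^\theta\,\big[m_I(t)^\theta\big]^{p-1}.$$
Hölder's inequality gives $A\lesssim B^\theta A^{p-1}$, and hence $A\lesssim B$, where
$$B=\sum\nolimits'\ell_I\int_{\varepsilon\ell_I}^\infty t^{p-2}\,m_I(\kappa t)\,m_I(t)^{1-p}\,dt.$$

*Step 3: the estimate of $B$.* For every measurable $U\subset\mathbb T$ with $|U|>0$ and every $x\in\mathbb T$,
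$$\int_{\mathbb T\setminus U}\frac{dy}{\sigma(x,y)^p}\ge2\int_{|U|/2}^{1/2}\frac{ds}{s^p}\ge|U|^{1-p}-1.$$
Apply this with $U=\{g_I\circ\psi>t\}$, and integrate over those $x$ for which $g_I(\psi(x))>\kappa t$:
$$m_I(\kappa t)\,m_I(t)^{1-p}\le m_I(\kappa t)+\iint\frac{\mathbf 1\{g_I(\psi(x))>\kappa t,\ g_I(\psi(y))\le t\}}{\sigma(x,y)^p}\,dx\,dy.\tag{4.2}$$

Suppose that $t\ge\varepsilon\ell_I$ and $g_I(\xi)>\kappa t$. Then $\varepsilon\ell_I\le g_I(\xi)\le\Delta$ and $t\le\Delta$. By Tonelli's theorem and Lemma 4.2(c), the first term of (4.2) contributes $\lesssim\Delta\cdot\Delta^{p-1}$ to $B$.

Suppose in addition that $g_I(\eta)\le t$. Lemma 4.2(b) gives $g_I(\xi)\le K\rho(\xi,\eta)+\frac12g_I(\xi)$. Hence
$$\varepsilon\ell_I\le g_I(\xi)\le\kappa\rho(\xi,\eta)\qquad\text{and}\qquad t\le\rho(\xi,\eta).$$
By Lemma 4.2(c) again,
$$\sum\nolimits'\ell_I\int_{\varepsilon\ell_I}^\infty t^{p-2}\,\mathbf 1\{g_I(\xi)>\kappa t,\ g_I(\eta)\le t\}\,dt\lesssim\rho(\xi,\eta)^p.$$
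So the second term of (4.2) contributes $\lesssim E(\psi)$. ∎

## 5. Proof of Theorem A

Let $\mathcal W=\sup_{\mu\in\mathcal M}W(\mu)$.

**Step 1: $(E_p)$ implies $\mathcal W<\infty$.** By Lemma 3.1, $E(\psi)<\infty$ for every $\psi$. Note that

$$E(\psi)\ge\iint\rho^p\,d\mu\,d\mu.\tag{5.1}$$

We first check that $\Delta<\infty$, as in [15, 7]. Otherwise lower semicontinuity gives open arcs $U_k,U_k'$ with $\rho>8^k$ on $U_k\times U_k'$, for each $k\ge1$. Choose $\mu\in\mathcal M$ giving both arcs mass at least $2^{-k-2}$, for every $k$. Then the right side of (5.1) is infinite, a contradiction.

Proposition 4.3 now gives $W(\mu)<\infty$ for every $\mu\in\mathcal M$. If $\mathcal W=\infty$, choose $\mu_k\in\mathcal M$ with $W(\mu_k)\ge4^k$. Then $\mu=\sum_{k\ge1}2^{-k}\mu_k$ lies in $\mathcal M$ and satisfies $W(\mu)\ge2^{-k\theta}4^k$ for all $k$, again a contradiction.

**Step 2: $\mathcal E_p\asymp\mathcal W$.** Proposition 4.1 gives $\mathcal E_p\lesssim\mathcal W$.

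If $0<a<\Delta$, then $\rho>a$ on a product of two open arcs. Give each of them mass at least $\frac13$. Then (5.1) and Lemma 3.1 yield $a^p\lesssim\mathcal E_p$. So $\Delta^p\lesssim\mathcal E_p$, and Proposition 4.3 with Lemma 3.1 gives $\mathcal W\lesssim\mathcal E_p$.

This proves the equivalence of conditions 1 and 2. It remains to compare $\mathcal W$ with the right side of (1.2).

**Step 3: a weight bounds $\mathcal W$.** Given a weight $w$, put $v_I=\ell_I\,w(f(z_I))$. Since $w\asymp w(f(z_I))$ on $f(Q_I)$, Lemma 2.1(a) gives

$$\int_\Omega w\asymp\sum_I\ell_Iv_I,\qquad S(w)\asymp\sup_{\xi\in\mathbb T}\sum_I\ell_I\Big(\frac{L_I(\xi)}{v_I}\Big)^\alpha.\tag{5.2}$$

By Hölder's inequality, for every $\mu\in\mathcal M$,
$$W(\mu)=\sum_I(\ell_Iv_I)^{p-1}\Big(\ell_I\int\Big(\frac{L_I}{v_I}\Big)^\alpha d\mu\Big)^\theta\lesssim\Big(\int_\Omega w\Big)^{p-1}S(w)^\theta.$$

**Step 4: construction of a weight.** Suppose $\mathcal W<\infty$. We first find numbers $v_I>0$ such that

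$$\sum_I\ell_Iv_I\le\mathcal W,\qquad\sum_I\ell_I\Big(\frac{L_I(\xi)}{v_I}\Big)^\alpha\le\mathcal W\quad\text{for every }\xi\in\mathbb T.\tag{5.3}$$

Fix $n$. Let $L_I^n$ be the sum defining $L_I$, restricted to $|I'|\ge2^{-n}$. It has a constant value $L_I^n(P)$ on each dyadic arc $P$ of length $2^{-n}$. For a nonnegative vector $\nu=(\nu_P)$ put
$$W_n(\nu)=\sum_{|I|\ge2^{-n}}\ell_I\Big(\sum_P\nu_P\,L_I^n(P)^\alpha\Big)^\theta.$$
If $\nu$ is a positive probability vector, spreading the mass $\nu_P$ uniformly over $P$ gives a measure in $\mathcal M$. So $W_n(\nu)\le\mathcal W$. By continuity this holds on the whole simplex of probability vectors.

Let $\nu$ maximize $W_n$ on the simplex. Every $\nu_P$ is positive. Indeed, if $\nu_P=0$ and $e_P$ is the corresponding vertex, then for small $t>0$,
$$W_n((1-t)\nu+te_P)\ge(1-t)^\theta W_n(\nu)+t^\theta\ell_P^p>W_n(\nu).$$

So the maximum is interior, and all partial derivatives of $W_n$ at $\nu$ are equal. By Euler's identity their common value is $\theta W_n(\nu)$. Put $v_I^n=(\sum_P\nu_PL_I^n(P)^\alpha)^\theta$. Since $(\theta-1)/\theta=-\alpha$, we obtain, for every $\xi$,
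$$\sum_{|I|\ge2^{-n}}\ell_I\Big(\frac{L_I^n(\xi)}{v_I^n}\Big)^\alpha=W_n(\nu)=\sum_{|I|\ge2^{-n}}\ell_Iv_I^n\le\mathcal W.$$
In particular $\ell_I(\ell_I/\mathcal W)^{1/\alpha}\le v_I^n\le\mathcal W/\ell_I$. Along a diagonal subsequence, $v_I^n\to v_I\in(0,\infty)$ for every $I$. Since $L_I^n\uparrow L_I$, Fatou's lemma gives (5.3).

Now define
$$w(z)=\sum_I\frac{v_I}{\ell_I}\,e^{-6h(z,f(z_I))}.$$
Let $F:\mathbb D\to\Omega$ be conformal with $F(0)=f(z_I)$. A change of variables and Koebe distortion give
$$\int_\Omega e^{-6h(z,f(z_I))}\,dA(z)\le\pi|F'(0)|^2\lesssim\ell_I^2.$$
Hence $\int_\Omega w\lesssim\mathcal W$. Each summand is a weight, so $w$ is finite everywhere and is itself a weight.

Since $\ell_Iw(f(z_I))\ge v_I$, (5.2) and (5.3) give $S(w)\lesssim\mathcal W$. Therefore $(\int_\Omega w)^{p-1}S(w)^\theta\lesssim\mathcal W$. Together with Steps 2 and 3, this proves (1.2) and the equivalence of conditions 2 and 3. ∎

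## 6. Proofs of Theorem B and Corollary C

In this section $1<p\le2$.

**Sufficiency.** If $p=2$, put $M=V_2(\Omega)$. If $p<2$, put $M=\sup_\varepsilon\varepsilon^{p'}N_\Omega(\varepsilon)$. Assume $M<\infty$. In both cases $\Delta\le KM^{1/p'}$, so Lemma 3.2 applies to any $\psi$.

Fix $t>0$, and let $\mathcal B$ be the family of maximal arcs $J\in\mathcal J$ with $\rho_J>t|J|$. These arcs are disjoint, and
$$\sum_{J:\ \rho_J>t|J|}|J|^2\le2\sum_{J\in\mathcal B}|J|^2.$$

If $p=2$, then
$$\sum_{J\in\mathcal B}|J|^2\le t^{-2}\sum_{J\in\mathcal B}\rho_J^2\le K^2Mt^{-2}.$$
If $p<2$, then $p'>2$, and for any $s>0$,
$$\sum_{J\in\mathcal B}|J|^2\le s+\sum_{n:\ 2^{-n}>s}4^{-n}N_\Omega(t2^{-n}/K)\lesssim s+Mt^{-p'}s^{2-p'}.$$
Here we choose $s=M^{p-1}t^{-p}$.

In both cases (3.2) gives
$$\operatorname{area}\{|DH|>C(\varepsilon+t)\}\lesssim M^{p-1}t^{-p}\qquad\text{for all }t>0.$$
Take $\varepsilon=M^{1/p'}$, and use $\operatorname{area}\mathbb D=\pi$ for levels below $2C\varepsilon$. This gives $\operatorname{area}\{|DH|>t\}\lesssim M^{p-1}t^{-p}$ for all $t>0$.

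**Necessity.** For a closed arc $J$ with $|J|\le\frac12$, let $J^-$ and $J^+$ be its closed outer thirds, and put
$$\rho_J^*(\psi)=\min\{\rho(\psi(x),\psi(y)):x\in J^-,\ y\in J^+\}.$$
Define
$$\mathcal F(\psi)=\sup\frac{\sum_j|J_j|\,\rho^*_{J_j}(\psi)}{\big(\sum_j|J_j|^2\big)^{1/p'}},$$
the supremum being over finite families of disjoint such arcs. Since $\rho$ is lower semicontinuous, so are $\rho_J^*$ and $\mathcal F$ in the uniform topology of $\mathcal H$.

*Step 1: $(E_{p,\infty})$ implies that $\mathcal F$ is finite everywhere.* Let $H$ extend $f\circ\psi$, with $|DH|\in L^{p,\infty}$. Put $T_J=\{rx:x\in J,\ 1-|J|\le r<1\}$.

For $0<s<|J|/3$, consider the two points of $J$ at distance $s$ from its endpoints. Join them in $T_J$ by two radial segments and an arc of the circle of radius $1-|J|+s$. The image of this path has length at least $\rho_J^*/K$. Integrating in $s$ gives
$$|J|\,\rho_J^*\lesssim\int_{T_J}|DH|.$$
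The boxes $T_{J_j}$ are disjoint and have area $\lesssim|J_j|^2$. Also $\int_U|DH|\lesssim\|DH\|_{L^{p,\infty}}(\operatorname{area}U)^{1/p'}$ for every measurable $U$. Hence $\mathcal F(\psi)\lesssim\|DH\|_{L^{p,\infty}}$.

*Step 2: Baire category.* The topology of $\mathcal H$ is induced by the complete metric $\|\psi_1-\psi_2\|_\infty+\|\psi_1^{-1}-\psi_2^{-1}\|_\infty$. By Baire's theorem, $\mathcal F\le M_0<\infty$ on a uniform neighbourhood of some $\psi_0$.

Divide $\mathbb T$ into $m\ge2$ equal closed arcs $B_i$, and put $A_i=\psi_0(B_i)$. If $m$ is large, every $\psi\in\mathcal H$ with $\psi(B_i)=A_i$ for all $i$ lies in that neighbourhood. Fix such an $m$.

*Step 3: testing.* Take finitely many disjoint closed arcs $[\xi_j,\eta_j]$ in the interior of one $A_i$, and numbers $0<t_j<\rho(\xi_j,\eta_j)$. Put $T=\sum t_j$.

By lower semicontinuity there are small, pairwise disjoint closed arcs $U_j^-\ni\xi_j$ and $U_j^+\ni\eta_j$ in the interior of $A_i$, with $\rho>t_j$ on $U_j^-\times U_j^+$. Choose disjoint closed arcs $J_j$ in the interior of $B_i$, in the same order, with $|J_j|=t_j/(2mT)$.

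There is $\psi\in\mathcal H$ that equals $\psi_0$ off $B_i$ and maps each $J_j^\pm$ onto $U_j^\pm$. The inequality $\mathcal F(\psi)\le M_0$ then gives

$$\sum_jt_j^2\le M_1\Big(\sum_jt_j\Big)^{2-p},\qquad M_1=M_0^p(2m)^{2-p}.\tag{6.1}$$

For a single arc, (6.1) shows that $\rho\le M_1^{1/p}$ on the interior of $A_i\times A_i$. By lower semicontinuity the same holds on all of $A_i\times A_i$. By (2.1), $\Delta<\infty$.

Now transfer an arbitrary system to $\mathbb T$ by $f^{-1}$. At most $2m$ of its arcs contain an endpoint of some $A_i$. Taking alternate arcs within each $A_i$, the others split into $2m$ families to which (6.1) applies.

If $p=2$, this gives $V_2(\Omega)\le2m\Delta^2+2mM_1$.

If $p<2$, take all $t_j=\varepsilon$ in (6.1). This gives
$$N_\Omega(\varepsilon)\le2m+2mM_1^{1/(p-1)}\varepsilon^{-p'}.$$
Since $N_\Omega(\varepsilon)=0$ for $\varepsilon\ge\Delta$, Theorem B follows. ∎

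**Proof of Corollary C.** Clearly $\varepsilon^qN_\Omega(\varepsilon)\le V_q(\Omega)$. Conversely, suppose $\varepsilon^qN_\Omega(\varepsilon)$ is bounded. Then $N_\Omega$ vanishes for large $\varepsilon$, and for $q_1>q$,
$$V_{q_1}(\Omega)\le q_1\int_0^\infty\varepsilon^{q_1-1}N_\Omega(\varepsilon)\,d\varepsilon<\infty.$$

If $v<p'$, choose $p_1\in(p,2)$ with $v<p_1'$. Theorem B gives $(E_{p_1,\infty})$, which implies $(E_p)$. Conversely, $(E_p)$ implies $(E_{p,\infty})$, and hence $v\le p'$. ∎

## 7. Proof of Theorem D

**(a)** This is the crosscut estimate of [2, 15] in dyadic form. Replacing $\Phi$ by $\Phi+1$, we may assume $\Phi\ge1$. Put $\Phi_n=\Phi(n\log2)$, so that $\sum_{n\ge0}1/\Phi_n<\infty$.

If $|I|=2^{-n}$, then $h(z_0,\cdot)\ge n\log2$ on $f(Q_I)$. Hence
$$\sum_n\Phi_n\sum_{|I|=2^{-n}}\ell_I^2\lesssim\int_\Omega\Phi(h(z_0,z))\,dA(z).$$

Let $A\subset\mathbb T$ be a closed arc with endpoints $\xi,\eta$, and put $u_n^2=\sum_{I\subset A,\ |I|=2^{-n}}\ell_I^2$. If $2^{-n}\le\sigma(\xi,\eta)$, then $A$ contains a dyadic arc of length $2^{-n-1}$ within distance $2^{-n-1}$ of $\xi$, and likewise for $\eta$. By Lemma 2.1(b), (2.2) and the Cauchy–Schwarz inequality,
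$$\rho(\xi,\eta)^2\lesssim\Big(\sum_nu_n\Big)^2\le\Big(\sum_n\frac1{\Phi_n}\Big)\sum_n\Phi_nu_n^2.$$
A dyadic arc lies in at most one arc of a system. Summing over the system gives $V_2(\Omega)<\infty$, and Theorem B(a) applies.

**(b)** Suppose $u\in L^{2,\infty}\setminus X$. Since $X$ equals its second associate space [1, Ch. 1], there is $g\in X'$ with $\int|ug|=\infty$. Let $g^*$ be the decreasing rearrangement of $g$, and put $G(s)=g^*(\pi s^2)$. The Hardy–Littlewood inequality gives $\int_0^\pi t^{-1/2}g^*(t)\,dt=\infty$, that is, $\int_0^1G=\infty$.

The function
$$\beta(s)=\Big(1+\int_s^1(1+G)\Big)^{-1}$$
is continuous and strictly increasing, and tends to $0$ as $s\to0$. Since $(1+G)\beta=(\log\beta)'$ a.e., we have $\int_0^{s_0}G\beta=\infty$ for every $s_0\in(0,1]$.

Let $\zeta_s,\bar\zeta_s$ be the points of $\mathbb T$ at Euclidean distance $s$ from $1$, with $\operatorname{Im}\zeta_s>0$. The function
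$$k(t)=t\min_{t\le t'\le1}|f(e^{it'})-f(e^{-it'})|$$
is continuous and strictly increasing on $[0,1]$, with $k(0)=0$. Choose $\psi\in\mathcal H$ commuting with conjugation and satisfying $\psi(\zeta_s)=\exp(ik^{-1}(\beta(s)))$ for small $s$. Then $\varphi=f\circ\psi$ satisfies $|\varphi(\zeta_s)-\varphi(\bar\zeta_s)|\ge\beta(s)$ for small $s$.

Every $W^{1,1}$ extension of $\varphi$ therefore satisfies $\int_{\mathbb D\cap\{|z-1|=s\}}|DH|\,|dz|\ge\beta(s)$ for almost every small $s$. Consequently,
$$\int_{\mathbb D}|DH(z)|\,G(|z-1|)\,dA(z)=\infty.$$
But the distribution function of $G(|z-1|)$ on $\mathbb D$ is at most that of $g$, so this function lies in $X'$. Hence $|DH|\notin X$. ∎

## 8. Two examples

Implied constants in this section may depend on the domains.

### The condition $V_2(\Omega)<\infty$ is strictly weaker than (1.1)

Attach to one side of a square a sequence of disjoint squares of side $4^{-k}$, accumulating at a single point. Join the $k$-th square by a straight corridor of length $4^{-k}$, so narrow that $h(z_0,\cdot)\ge16^k$ on that square.

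The boundary is rectifiable, and the inner distance between the endpoints of a boundary arc is at most the length of the arc. So $V_2(\Omega)<\infty$.

On the other hand, $\int_\Omega h(z_0,\cdot)=\infty$. Every nondecreasing $\Phi$ with $\int_1^\infty1/\Phi<\infty$ satisfies $\Phi(t)\ge t$ for large $t$, since $t/(2\Phi(t))\le\int_{t/2}^t1/\Phi$. So (1.1) fails for every such $\Phi$.

### Growth bounds on $N_\Omega$ do not characterize $(E_p)$

**Proposition 8.1.** *For $1<p<2$ there are Jordan domains $\Omega_1,\Omega_2$ such that $\Omega_2$ has $(E_p)$ and $\Omega_1$ does not, although $V_{p'}(\Omega_1)<\infty$ and $N_{\Omega_1}(\varepsilon)\lesssim N_{\Omega_2}(\varepsilon)$ for small $\varepsilon$.*

*Proof.* Both domains have the form $\{0<x<1,\ \min u-1<y<u(x)\}$ with $u$ continuous. Put
$$\chi(t)=t^{1/p'}\log^{-1/p}(e/t),\qquad n(\varepsilon)=\varepsilon^{-p'}\log^{-p'/p}(1/\varepsilon).$$

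For $\Omega_1$ take
$$u(x)=\sum_{k\ge1}c_k\cos(2\pi2^kx),\qquad c_k=k^{-1/p}2^{-k/p'}.$$
Then $|u(x)-u(x')|\lesssim\chi(|x-x'|)$. The same bound holds for the inner distance between the corresponding points of the graph, as one sees by going down, across and up. Hence $V_{p'}(\Omega_1)<\infty$ and $N_{\Omega_1}(\varepsilon)\lesssim n(\varepsilon)$.

For $2^{-k-2}\le\tau\le2^{-k-1}$, the Fourier coefficient of $u(\cdot+\tau)-u$ at frequency $2^k$ has modulus $\gtrsim c_k$. As $u$ has period $\frac12$, it follows that $\|u(\cdot+\tau)-u\|_{L^p(0,1/2)}\gtrsim c_k$. A parametrization that traverses the graph with $x$ affine in arc length therefore has
$$E(\psi)\gtrsim\sum_k2^{k(p-1)}c_k^p=\sum_k\frac1k=\infty.$$
By Lemma 3.1 it has no $W^{1,p}$ extension.

For $\Omega_2$, let $u$ be the sum of the tent functions of height $t_k=\chi(1/k)$ supported on $[2^{-k-1},2^{-k}]$, $k\ge1$. Then
$$N_{\Omega_2}(\varepsilon)\ge\#\{k:t_k>\varepsilon\}\gtrsim n(\varepsilon),$$
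and $\sum t_k^{p'}<\infty$ because $p'>p$.

Let $\Pi(x,y)=(x,\min(y,0))$. Let $y_k$ equal the height $y$ on the $k$-th spike and $0$ elsewhere. The spikes and the base are convex, so for $a,b\in\partial\Omega_2$,
$$d_{\Omega_2}(a,b)\le|\Pi(a)-\Pi(b)|+\sum_k|y_k(a)-y_k(b)|,$$
and at most two terms of the sum are nonzero.

For any parametrization, $\Pi\circ\varphi$ has total variation $4$. The function $y_k\circ\varphi$ is bounded by $t_k$, has total variation $2t_k$, and is supported on an arc of length $\mu_k$, where $\sum\mu_k\le1$. Hence
$$\omega(\tau)^p\lesssim\tau+\sum_kt_k^p\min(\tau,\mu_k).$$
By (3.3) and Hölder's inequality,
$$\inf_H\int_{\mathbb D}|DH|^p\lesssim1+\sum_kt_k^p\mu_k^{2-p}\le1+\Big(\sum_kt_k^{p'}\Big)^{p-1}<\infty.\qquad∎$$
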